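# Higher-order Delsarte LPs at Low Rate: Tight Bounds for Both Hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal rate of binary codes of relative distance $(1-\epsilon)/2$ lies between $\Omega(\epsilon^2)$ and the MRRW bound $(1+o(1))\frac{\epsilon^2}{2}\lg\frac1\epsilon$. Two hierarchies of linear programs for linear codes, due to Coregliano–Jeronimo–Jones and to Loyfer–Linial, were proposed as a route to better upper bounds. Both are complete, and both have dual solutions matching the leading term of MRRW.

We determine the value of both hierarchies to leading order. It is $(1+o(1))\frac{\epsilon^2}{2}\lg\frac1\epsilon$, with an error term that does not depend on the level. This holds up to level $\Omega_\epsilon(n)$ for the first hierarchy and up to level $\Omega_\epsilon(\sqrt n)$ for the stronger partial Fourier hierarchy. At these levels, no dual solution can remove the logarithm or improve the constant in front of it. The proof combines correlation inequalities for ferromagnets, a sharp-threshold estimate for random spans, and a cutoff function with many Gaussian moments.

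## 1 Introduction

The gap in the rate-versus-distance problem is especially wide at low rate. At relative distance $(1-\epsilon)/2$, random linear codes achieve rate $(1+o(1))\epsilon^2/(2\ln 2)$. The upper bound of [MRRW77] is

$$
R^{\mathrm{MRRW}}=H_2\Big(\frac{1-\sqrt{1-\epsilon^2}}2\Big)=\frac{\epsilon^2}{2}\lg\frac1\epsilon+O(\epsilon^2). \tag{1}
$$

The same gap occurs for $\epsilon$-balanced linear codes, or equivalently for $\epsilon$-biased sets.

The bound (1) comes from Delsarte's LP [Del73]. Better dual solutions were recently found [OAI26, AG26, GJL26], and Salmon [Sal26] then determined the exact exponent of the program. These advances leave the leading term of (1) unchanged. This is unavoidable: Navon and Samorodnitsky [NS05], improving on [Sam01], had shown that this term is optimal for Delsarte's LP.

For linear codes there are stronger relaxations, namely the higher-order Delsarte LPs of [CJJ22] and their partial Fourier strengthening [LL23]. Level $\ell$ constrains $\ell$-tuples of codewords, and level $n$ gives the true optimum [CJJ23]. Coregliano, Jeronimo, Jones, Linial and Loyfer [CJJLL25] constructed dual solutions at every constant level whose rate for $\epsilon$-balanced codes is $(1+o_\epsilon(1))R^{\mathrm{MRRW}}$. They asked whether perturbing lifted solutions, or making other choices in their spectral construction, could do better. We answer these questions for the leading term, and for all dual solutions at once.

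### 1.1 Our Contributions

Let $\mathrm{LP}_\ell$ and $\mathrm{pLP}_\ell$ be the optima at level $\ell$ of the hierarchies of [CJJ22] and [LL23], for $\epsilon$-balanced linear codes $C\subseteq\mathbb F_2^n$. Each is an upper bound on $|C|^\ell$.

**Theorem 1.1 (Value of the hierarchies).** *Let $\epsilon$ be sufficiently small and let $n\ge n_0(\epsilon)$. Then*

$$
\frac{\lg \mathrm{LP}_\ell}{n\ell}=\frac{\epsilon^2}{2}\lg\frac1\epsilon+O\Big(\epsilon^2\lg\lg\frac1\epsilon\Big)\qquad\text{for all }1\le \ell\le\frac{\epsilon^2n}{\ln^2(1/\epsilon)},
$$

$$
\frac{\lg \mathrm{pLP}_\ell}{n\ell}=\frac{\epsilon^2}{2}\lg\frac1\epsilon+O\Big(\epsilon^2\lg\lg\frac1\epsilon\Big)\qquad\text{for all }1\le\ell\le\frac{\epsilon\sqrt n}{\ln^3(1/\epsilon)}.
$$

*The implied constants are absolute. The same estimates hold for the programs for linear codes of distance at least $(1-\epsilon)n/2$.*

The upper bounds are known, and our contribution is the lower bounds. Their uniformity in $\ell$ means that one may fix $\epsilon$ and then let the level tend to infinity. For the partial Fourier hierarchy we exhibit a primal solution.

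**Theorem 1.2 (Higher-order primal solution; informal version of Theorem 7.2).** *The lower bound on $\mathrm{pLP}_\ell$ is attained by an average of functions of the form*

$$
X\mapsto\rho^{\operatorname{rk}X}\prod_{c\in\operatorname{rowspan}(X)\setminus\{0\}}\varphi(c,\alpha(c)),
$$

*where $\alpha$ is a random linear map, and the number $\rho$ and the function $\varphi\ge0$ do not depend on the level.*

**Remark 1.3.** It follows that the dual solutions of [CJJLL25] are optimal to leading order. In comparing constants, the expression $\frac14\epsilon^2\lg\frac1\epsilon$ in their Section 6 should be read as $\frac14\epsilon^2\lg\frac1{\epsilon^2}$, in agreement with (1).

**Remark 1.4.** Theorem 1.1 concerns the relaxations and gives no new bound on codes themselves. It does not exclude improvements to lower-order terms or at distances far from $1/2$. It does not cover the Sum-of-Squares hierarchy.

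The closest earlier result is the level-one theorem of [NS05]. Lower bounds for the level-one program for balanced codes appear in [GR21]. At higher levels, [Roe26] found an obstruction for one family of dual solutions, the single-orbit spectral construction. The product in Theorem 1.2 is a linear analogue of Kirkwood's superposition approximation for liquids [Kir35]. For the connection between liquids and Delsarte's LP, see [PZ06].

### 1.2 Organization

Section 2 recalls the programs and fixes parameters, and Section 3 outlines the argument. Sections 4 and 5 develop the two main tools. Section 6 combines them into one estimate, from which Section 7 derives both lower bounds. Section 8 lists open problems. Basic notation is in Appendix A.

## 2 A Brief Review of the Hierarchies

A linear code is *$\epsilon$-balanced* if $|n-2|c||\le\epsilon n$ for each nonzero codeword $c$. A matrix $X\in\mathbb F_2^{\ell\times n}$ is *valid* if its row space is $\epsilon$-balanced. A function is *positive definite* if its Fourier coefficients are nonnegative. The hierarchy of [CJJ22] and its dual are

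$$
\mathrm{LP}_\ell=\max\Big\{\sum_Xf(X):\ f(0)=1,\ f\ge0,\ \widehat f\ge0,\ f(X)=0\text{ for invalid }X\Big\}, \tag{2}
$$

$$
\mathrm{LP}_\ell=\min\big\{g(0):\ \widehat g(0)=1,\ \widehat g\ge0,\ g(X)\le0\text{ for valid }X\ne0\big\}. \tag{3}
$$

The program $\mathrm{pLP}_\ell$ adds two requirements to (2). The function $f$ must be $\mathrm{GL}_\ell(\mathbb F_2)$-invariant. Also, for every $k$ and every fixing of the last $\ell-k$ rows, $f$ must be positive definite in the first $k$ rows. See [CJJLL25, Section 2] for equivalent formulations.

For $\ell\le n$, the lift of [CJJLL25, Section 4] and the bound of [MRRW77] give

$$
\mathrm{pLP}_\ell\le\mathrm{LP}_\ell\le\mathrm{LP}_1^{\,\ell},\qquad \mathrm{LP}_1\le2^{(R^{\mathrm{MRRW}}+o_n(1))n}. \tag{4}
$$

Replacing balancedness by minimum distance can only increase the values, and (4) still holds. It therefore suffices to prove the lower bounds for balanced codes.

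**Linear maps.** We view $X$ as a linear map $V\to\mathbb F_2^n$, where $V$ is $\mathbb F_2^\ell$ or a subquotient of it. Its columns $X^1,\dots,X^n$ lie in $V^*$. Put

$$
\chi_v(x)=(-1)^{x(v)},\qquad s_v=\sum_{i=1}^n\chi_v(X^i)=n-2|X(v)|,\qquad D_\mu(s)=\frac{e^{\mu s}}{\cosh^n\mu}.
$$

Thus $D_\mu(s_v)=\prod_i(1+\tanh\mu\cdot\chi_v(X^i))$. We say that $X$ is *balanced on* a subspace $U$ if $|s_v|\le\epsilon n$ for all $v\in U\setminus\{0\}$.

**Parameters.** Put $\Lambda=\ln(1/\epsilon)$ and $t=\epsilon\sqrt n$. Let $C_0$ be a large absolute constant, and take

$$
\frac{C_0\ln\Lambda}{\Lambda}\le\eta\le\frac1{20},\qquad \ell\le\frac{\eta^2t^2}{20}. \tag{5}
$$

Define

$$
\kappa=\frac{(1-10\eta)t^2}{2},\quad M=e^{\kappa\Lambda},\quad \beta=e^{-\eta^2t^2/4},\quad J=\frac\epsilon\Lambda,\quad z_*=\tanh J,\quad N=\lceil\Lambda^4\rceil.
$$

Choose $p\in[\Lambda^{-9}/2,\Lambda^{-9}]$ so that $m=2t^2/p$ is an integer. The number $M$ is the code size that we aim to simulate.

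Throughout, $\epsilon$ is smaller than an absolute constant and $n$ is large in terms of $\epsilon$. Implied constants are absolute and do not depend on $C_0$. Note that (5) gives $(1+\beta)^{2^\ell}\le3$.

## 3 Technical Overview of the Proofs

Suppose that $g$ is feasible for (3) and $g(0)<M^\ell$. We seek a function $F\ge0$, supported on nonzero valid matrices, with $\mathbb E[gF]>0$. This contradicts the sign constraint on $g$.

**Cutoffs.** At level one, a small value of $g(0)$ forces $g$ to behave like a polynomial of degree about $\kappa$. So it is enough to find $u\ge0$, supported on balanced words, with $u-1$ nearly orthogonal to polynomials of slightly larger degree. This is possible almost up to degree $t^2/2$, which is the source of the constant $1/2$.

**Tilts.** At level $\ell$ the natural candidate is $\prod_{v\neq0}u(s_v)$. However, linear dependencies among the vectors $v$ create low-degree error terms, and these may outweigh $\mathbb Eg$. We therefore first restrict $g$ to the maps vanishing on a subspace, and multiply it by factors $D_J(s_v)$. These operations preserve positive definiteness and the sign constraint. We assign each a cost and choose the combination with the best net gain. After that, no further tilt can increase the expectation by more than its cost.

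**Uniformity in the level.** In the expansion of $\prod_v u(s_v)$, a term may involve many vectors with many short dependencies. We show that they become almost independent after conditioning on a subspace of much smaller dimension. The cutoff then gains a large factor for each vector outside this subspace. Inside it, we use that the cutoff is rarely far from $1$.

**Partial Fourier constraints.** We carry out this estimate conditionally on some of the rows. Summing over all tilts with suitable weights then gives one function whose partial Fourier coefficients each have a dominant positive term.

## 4 A Cutoff with Gaussian Moments

**Lemma 4.1.** *For each $j\in\{0,J\}$ there are real functions $u_j,\psi_j,r_j$ on $\mathbb R$, with $u_j=1+\psi_j+r_j$, such that the following hold.*

1. *We have $0\le u_j\le1+\beta$, and $u_j(s)=0$ for $|s|>\epsilon n$.*
2. *We have $|\psi_j|\le2$ and $|r_j|\le e^{-\Lambda^3t^2}$.*
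3. *We have $D_j\psi_j=\int D_\mu\,d\nu(\mu)$ for a complex measure $\nu$ on $\{\mu\in\mathbb C:|\mu|\le2\epsilon^{0.9}\}$ whose total variation is at most*
$$\exp\big(-0.05(1-8\eta)\Lambda t^2+4t^2\ln\Lambda\big).$$
4. *We have $D_j|\psi_j|\le\int D_\mu\,d\nu'(\mu)$ for a positive measure $\nu'$ on $[-\epsilon,\epsilon]$ of mass at most $e^{-\eta^2t^2/10}$.*

*Proof.* Let $\gamma$ be the standard Gaussian measure. Put $w=\lceil(1-4\eta)^2t^2/2\rceil$, $a=\sqrt{2w}$ and $a'=(1-3\eta)t$.

*Matching moments.* We first prove a restricted range inequality of Mhaskar–Saff type [MS84]. For a polynomial $P$ of degree less than $w$, consider

$$
\Phi(\zeta)=P(\zeta)\exp\Big(\frac\zeta2\big(\sqrt{\zeta^2-a^2}-\zeta\big)\Big)\Big(\frac a{\zeta+\sqrt{\zeta^2-a^2}}\Big)^w,
$$

where $\sqrt{\zeta^2-a^2}\sim\zeta$ at infinity. This function is holomorphic off $[-a,a]$ and vanishes at infinity. Its boundary values at $y\in[-a,a]$ have modulus $|P(y)|e^{-y^2/2}$. For real $y$ with $|y|>a$,

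$$
|\Phi(y)|=|P(y)|e^{-y^2/2}\exp\int_a^{|y|}\sqrt{x^2-a^2}\,dx\ \ge\ |P(y)|e^{-y^2/2}e^{(|y|-a)^2/2}.
$$

Cauchy's formula bounds the left side by $\frac1{\pi(|y|-a)}\int_{-a}^a|P(x)|e^{-x^2/2}dx$. Since $a'-a\ge\eta t-1$, we get

$$
\int_{|y|>a'}|P|\,d\gamma\le\beta\int_{-a}^a|P|\,d\gamma.
$$

By Hahn–Banach there is a real function $h$ supported on $[-a,a]$, with $|h|\le\beta$, such that $\int hP\,d\gamma=\int_{|y|>a'}P\,d\gamma$ for all such $P$. Put $\phi_0=\mathbb 1_{[-a',a']}+h$. Then $0\le\phi_0\le1+\beta$, and $\phi_0-1$ is $\gamma$-orthogonal to the polynomials of degree less than $w$.

*Smoothing.* Put $\sigma=\Lambda^{-3}$ and $\phi(y)=\int\phi_0(\sqrt{1-\sigma^2}\,y+\sigma x)\,d\gamma(x)$. This averaging operator is diagonal in the Hermite basis, so $\phi$ has the same two properties. The Gaussian tail bound gives

$$
\phi(y)\le4e^{-\Lambda^4t^2/2}\ \ \text{for }|y|>(1-\eta)t,\qquad |\phi(y)-1|\le\beta+4e^{-\Lambda^4t^2/2}\ \ \text{for }|y|\le t/2.
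$$

Since $\int|\phi_0(y)|\,dy\le4t$, Fourier inversion gives $\phi(y)=\int e^{i\xi y}k(\xi)\,d\xi$ with $|k(\xi)|\le te^{-\sigma^2\xi^2/2}$. Define

$$
u=\phi\cdot\mathbb 1_{|y|\le(1-\eta)t},\qquad\psi(y)=\int_{|\xi|\le\Lambda^5t}e^{i\xi y}k(\xi)\,d\xi-1,\qquad r=u-1-\psi.
$$

Then $|\psi-(\phi-1)|\le2\Lambda e^{-\Lambda^4t^2/2}$. Hence $|r|\le e^{-\Lambda^3t^2}$ and $|\psi|\le2$ everywhere, and $|\psi|\le2\beta$ on $[-t/2,t/2]$.

*Exponential representations.* Let $E_\zeta(y)=e^{\zeta y-\zeta^2/2}=\sum_d\zeta^d\mathrm{He}_d(y)/d!$. Considering $|y|\le t/2$ and $|y|>t/2$ separately, we find

$$
|\psi|\le e^{-\eta^2t^2/8}\,(E_{\eta t/2}+E_{-\eta t/2}). \tag{6}
$$

Let $c_d=\int\psi\,\mathrm{He}_d\,d\gamma$. Since $\int e^{i\xi y}\mathrm{He}_d(y)\,d\gamma(y)=(i\xi)^de^{-\xi^2/2}$, we have $|c_d|\le t^2(\Lambda^5t)^d$ for all $d$. For $d<w$, orthogonality gives $|c_d|\le e^{-\Lambda^3t^2}\sqrt{d!}\le e^{-\Lambda^3t^2}t^d$. Cauchy's formula, applied to $e^{i\xi y}=e^{-\xi^2/2}E_{i\xi}(y)$, yields

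$$
\psi=\oint_{|\zeta|=\epsilon^{-0.1}t}E_\zeta\,\Big(\sum_dc_d\zeta^{-d}\Big)\frac{d\zeta}{2\pi i\zeta}. \tag{7}
$$

The measure in (7) has total variation at most

$$
2e^{-\Lambda^3t^2}+2t^2(\Lambda^5\epsilon^{0.1})^w\le\exp\big(-0.05(1-8\eta)\Lambda t^2+3t^2\ln\Lambda\big).
$$

*Rescaling.* Define $u_j,\psi_j,r_j$ by substituting $y=(s-nj)/\sqrt n$. Items 1 and 2 follow, because $J\le\eta\epsilon$. For $\mu=j+\zeta/\sqrt n$ we have

$$
D_j(s)E_\zeta(y)=D_\mu(s)\exp\Big(n\big(\ln\cosh\mu-\tfrac{\mu^2}2\big)-n\big(\ln\cosh j-\tfrac{j^2}2\big)\Big).
$$

The last factor does not depend on $s$, and equals $e^{O(n\epsilon^{3.6})}$ when $|\mu|\le2\epsilon^{0.9}$. So (7) gives item 3 and (6) gives item 4. ∎

## 5 Ferromagnetic Tilts

### 5.1 Basic Properties

Let $W\le V$, let $A$ be a finite family of vectors of $V$, and let $z\in[0,1]^A$. For positive definite $g$, define

$$
Z_g(W,A,z)=\mathbb E\Big[g(X)\prod_{i=1}^n\prod_{v\in A}\big(1+z_v\chi_v(X^i)\big)\ \Big|\ X|_W=0\Big],\qquad\langle g\rangle_{W,A,z}=\frac{Z_g(W,A,z)}{Z_1(W,A,z)}.
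$$

Expanding in characters shows that $Z_g$ is nonnegative, and nondecreasing in $W$ and in $z$.

Let $\theta(u)=\theta_{W,A,z}(u)$ be the mean of $\chi_u$ under the probability measure on $W^\perp$ proportional to $\prod_v(1+z_v\chi_v)$. Then

$$
\langle g\rangle_{W,A,z}=\sum_{Y\in V^n}\widehat g(Y)\prod_{i=1}^n\theta(Y^i).
$$

For any measure of this form, the Griffiths–Kelly–Sherman inequalities [KS68] state that $\theta(u)\ge0$ and $\theta(u+v)\ge\theta(u)\theta(v)$ for all $u,v$.

**Lemma 5.1.** *Both $\theta$ and $\langle g\rangle$ are nondecreasing in $z$ and in $W$. As a function of one coordinate $z_v$, the quantity $\langle g\rangle$ is a polynomial with nonnegative coefficients in $z_v/(1+cz_v)$, for some $c\in[0,1]$.*

*Proof.* Let $\theta_0$ denote the means when $z_v=0$. Then

$$
\theta(u)=\theta_0(u)+\frac{z_v}{1+z_v\theta_0(v)}\big(\theta_0(u+v)-\theta_0(u)\theta_0(v)\big),
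$$

and the last bracket is nonnegative. Adding $v$ to $W$ has the same effect as inserting the factor $1+\chi_v$. ∎

### 5.2 Spread and Stable Families

Call $A$ *simple modulo $W$* if its members lie in distinct nonzero cosets of $W$. Put $z_p=\tanh(p/2)$. Call $A$ *spread modulo $W$* if

$$
\theta_{W,A,z_p}(v)\le1/20\qquad\text{for all }v\notin W.
$$

By Lemma 5.1, subfamilies of a spread family are spread. A nonzero coset contains at most $1/p$ members of a spread family, because $k$ members force $\theta\ge\tanh(kp/2)$ on that coset.

**Lemma 5.2.** *Let $A$ be simple and spread modulo $W$. On $[0,\epsilon^{0.8}]^A$, changing one coordinate of $z$ changes $\ln Z_1(W,A,z)$ by at most $n\epsilon^{2.2}$.*

*Proof.* We may assume $W=0$. Fix $v\in A$ and let $A_0=A\setminus\{v\}$. As a function of $z_v$, the quantity $Z_1$ is proportional to $(1+z_v\theta_{0,A_0,z}(v))^n$. So it suffices to prove $\theta_{0,A_0,z}(v)\le\epsilon^{1.4}$.

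We use the random-cluster representation [FK72]. Writing $1+z_a\chi_a=(1-z_a)+2z_a\mathbb 1[\chi_a=1]$ gives $\theta_{0,A_0,z}(u)=\mathbb P[u\in\operatorname{span}B]$, where $B\subseteq A_0$ has probability proportional to

$$
2^{-\operatorname{rk}B}\prod_{a\in B}2z_a\prod_{a\in A_0\setminus B}(1-z_a).
$$

Given the status of all other elements, $a$ lies in $B$ with probability either $z_a$ or $2z_a/(1+z_a)$. So $B$ lies stochastically between the independent random subsets with probabilities $z_a$ and $2z_a$.

Let $B_q$ contain each element of $A_0$ independently with probability $q$. Spreadness gives $\mathbb P[u\in\operatorname{span}B_q]\le1/20$ for all $u\ne0$ and $q\le z_p$. With $\pi(q)=\mathbb P[v\in\operatorname{span}B_q]$, we also have $\theta_{0,A_0,z}(v)\le\pi(2\epsilon^{0.8})$.

Let $q\le z_p$, let $h=\mathbb 1[v\in\operatorname{span}B_q]$, and let $I_a$ be the probability that $a$ is pivotal for $h$. If $a$ is pivotal, then the nonzero vector $v+a$ lies in $\operatorname{span}B_q$. Hence $I_a\le1/20$.

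In the $q$-biased orthonormal basis [O'D14, §8.4],

$$
\widehat h(\{a\})^2=q(1-q)I_a^2,\qquad\sum_{S\ni a}\widehat h(S)^2=q(1-q)I_a,\qquad\pi'(q)=\sum_aI_a.
$$

Therefore

$$
1.9\,\pi\le2\operatorname{Var}h\le\sum_S|S|\,\widehat h(S)^2+\sum_a\widehat h(\{a\})^2\le1.05\,q\pi'.
$$

Thus $q\pi'\ge1.8\,\pi$. Integrating gives $\pi(2\epsilon^{0.8})\le(2\epsilon^{0.8}/z_p)^{1.8}\le\epsilon^{1.4}$. ∎

Next we measure the size of a family modulo a subspace. Let $|A/W|$ be the number of nonzero cosets of $W$ that meet $A$, and put

$$
\Gamma_A(W)=|A\setminus W|+|A/W|-\frac1p\ln\mathop{\mathbb E}_{x\in W^\perp}\exp\big(-p\,|\{v\in A:\chi_v(x)=-1\}|\big).
$$

Adding a vector $v\notin W$ to $W$ lowers the third term by $p^{-1}\ln(1+\theta_{W,A,z_p}(v))$. So each of the three terms is nonincreasing in $W$. Each is also nonnegative and nondecreasing in $A$, and

$$
\Gamma_{A\cup E}(W)\le\Gamma_A(W)+3|E\setminus W|. \tag{8}
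$$

Call $A$ *$k$-stable at $W$* if

$$
\Gamma_A(W)-\Gamma_A(W')\le k\dim(W'/W)\qquad\text{for all }W'\supseteq W.
$$

In that case $W'\setminus W$ contains at most $k\dim(W'/W)$ members of $A$. If moreover $k\le6N^2$, then $A$ is spread modulo $W$, since $e^{kp}-1\le1/20$.

A *$k$-closure of $W_0$ for $A$* is a subspace $W\supseteq W_0$ that minimizes $k\dim W+\Gamma_A(W)$. The family $A$ is $k$-stable at any such $W$, and

$$
k\dim(W/W_0)\le\Gamma_A(W_0)-\Gamma_A(W). \tag{9}
$$

**Lemma 5.3.** *Let $T$ be $k$-stable at $U$, let $W_0\supseteq U$, and let $W$ be a $2k$-closure of $W_0$ for $T\cup E$. Then $\dim(W/U)\le2\dim(W_0/U)+3|E|/k$.*

*Proof.* By (8) and (9),

$$
2k\dim(W/W_0)\le\Gamma_T(U)+3|E|-\Gamma_T(W)\le3|E|+k\dim(W/U).
$$

Rearranging gives the claim. ∎

### 5.3 The Best Tilt

A *state* is a triple $(W,A,z)$ in which $A$ is simple and spread modulo $W$, and $z\in[z_*,1]^A$. For a nonzero positive definite $g$, its *score* is

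$$
\langle g\rangle_{W,A,z}\cdot Z_1(W,A,z_*)\cdot M^{-\dim W}e^{-2t^2\Gamma_A(W)}\prod_{v\in A}(z_*/z_v)^\kappa.
$$

Let $Q(g)$ be the maximum score. The states $(0,\varnothing)$ and $(V,\varnothing)$ have scores $\widehat g(0)$ and $g(0)M^{-\dim V}$, so $Q(g)>0$.

For $U\le V$, let $g_U$ be the restriction of $g$ to the maps vanishing on $U$, regarded as maps on $V/U$. Comparing states gives

$$
Q(g_U)\le M^{\dim U}Q(g). \tag{10}
$$

Lemma 5.2 gives $Q(1)=1$. It also shows that every state with $z\le\epsilon^{0.8}$ satisfies

$$
Z_g(W,A,z)\le Q(g)\,M^{\dim W}e^{2t^2\Gamma_A(W)}\prod_{v:\,z_v>z_*}(z_v/z_*)^\kappa e^{n\epsilon^{2.2}}. \tag{11}
$$

**Proposition 5.4.** *If $(W,T,z)$ has maximum score, then $T$ is $\Lambda$-stable at $W$ and $z\equiv z_*$. In particular,*

$$
Q(g)=Z_g(W,T,z_*)\,M^{-\dim W}e^{-2t^2\Gamma_T(W)}.
$$

*Proof.* Let $W'\supseteq W$ be such that $T$ is spread modulo $W'$, and put $\Delta=\Gamma_T(W)-\Gamma_T(W')$. Split $T\setminus W'$ into classes modulo $W'$. Form a state $(W',T',z')$ by keeping one member of each class $K$ and giving it the weight $z'_K=\min(1,\sum_{v\in K}z_v)$.

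We have $|T|-|T'|\le\Delta$ and $\Gamma_{T'}(W')\le\Gamma_T(W)-\Delta$. The product of the factors in $K$ is proportional to a single factor of weight at most $z'_K$. So Lemmas 5.1 and 5.2 give

$$
\langle g\rangle_{W',T',z'}\ge\langle g\rangle_{W',T,z},\qquad Z_1(W',T',z_*)\ge Z_1(W,T',z_*)\ge e^{-n\epsilon^{2.2}\Delta}Z_1(W,T,z_*).
$$

Also $z'_K/z_*\le e^{|K|-1}\prod_{v\in K}(z_v/z_*)$. Since $\kappa+n\epsilon^{2.2}\le t^2$, maximality implies

$$
1\ \ge\ \frac{\langle g\rangle_{W',T,z}}{\langle g\rangle_{W,T,z}}\cdot e^{t^2\Delta}M^{-\dim(W'/W)}\prod_{v\in T\cap W'}(z_v/z_*)^\kappa. \tag{12}
$$

First take $W'$ to be a $\Lambda$-closure of $W$ for $T$. Then $\Delta\ge\Lambda\dim(W'/W)$, while $M<e^{\Lambda t^2}$. So (12) forces $W'=W$, which proves stability.

Now suppose that $z_v>z_*$ for some $v\in T$. By Lemma 5.1, $\ln\langle g\rangle$ is a convex function of $\ln\tau(z_v)$, where $\tau(x)=x/(1+cx)$. Lowering $z_v$ to $z_*$ cannot improve the score, and $\tau(z_v)/\tau(z_*)\le z_v/z_*$. So the chord between these two points has slope at least $\kappa$.

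By convexity, raising $z_v$ to $1$ multiplies $\langle g\rangle$ by at least $(\tau(1)/\tau(z_v))^\kappa\ge(2z_v)^{-\kappa}$. Take $W'$ to be a $\Lambda$-closure of $W+\operatorname{span}\{v\}$ for $T$. Then $\Delta\ge\Lambda(\dim(W'/W)-1)$, so the right side of (12) is at least

$$
(2z_*)^{-\kappa}M^{-1}=\Big(\frac{\epsilon}{2z_*}\Big)^\kappa>1.
$$

This is a contradiction. ∎

## 6 Imposing All the Cutoffs

### 6.1 Conditioning and Resummation

**Lemma 6.1.** *Let the set $A\subseteq V\setminus W$ be spread modulo $W$, and let $\mu_v\in\mathbb C$ satisfy $|\mu_v|\le2\epsilon^{0.9}$. Split $A$ into classes $K$ modulo $W$, and let $A'$ contain one member $v_K$ of each. Put $z_K=|K|z_*$ if $\mu\equiv J$ on $K$, and $z_K=4\epsilon^{0.9}/p$ otherwise. Then, for positive definite $g$ and every value of $X|_W$,*

$$
\Big|\mathbb E\Big[g\prod_{v\in A}D_{\mu_v}(s_v)\ \Big|\ X|_W\Big]\Big|\le Z_g(W,A',z)\prod_{K:\,|K|\ge2}e^{na_K}.
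$$

*Here $a_K=\epsilon^{2.1}$ if $|s_{v+v'}|\le\epsilon^{1/3}n$ for all distinct $v,v'\in K$, and $a_K=\epsilon$ otherwise.*

*Proof.* The numbers $\mu_{K,i}=\sum_{v\in K}\mu_v\chi_{v+v_K}(X^i)$ are fixed by the conditioning. They satisfy $|\mu_{K,i}|\le2\epsilon^{0.9}/p$ and $|\tanh\mu_{K,i}|\le z_K$. We have

$$
\prod_{v\in K}D_{\mu_v}(s_v)=\frac{\prod_i\cosh\mu_{K,i}}{\prod_{v\in K}\cosh^n\mu_v}\ \prod_i\big(1+\tanh\mu_{K,i}\cdot\chi_{v_K}(X^i)\big).
$$

The prefactor is $1$ when $|K|=1$. In general its logarithm is

$$
\sum_{\{v,v'\}\subseteq K,\ v\ne v'}\mu_v\mu_{v'}s_{v+v'}+O(n\epsilon^{3.6}p^{-4}),
$$

which has modulus at most $na_K$.

Expand $g$ and the remaining factors in characters. The conditional mean of a character has modulus $0$ or $1$, and this modulus equals its mean given $X|_W=0$. The triangle inequality now gives the bound $Z_g(W,A',z)$. ∎

Note that $(W,A',z)$ is a state with $z\le\epsilon^{0.8}$. If $g=1$ and $|s_v|\le\epsilon^{1/3}n$ on $W\setminus\{0\}$, then Lemmas 5.2 and 6.1 give

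$$
\Big|\mathbb E\Big[\prod_{v\in A}D_{\mu_v}(s_v)\ \Big|\ X|_W\Big]\Big|\le e^{2n\epsilon^{2.1}|A|}. \tag{13}
$$

We also need a standard resummation, as in the theory of matroid activities.

**Lemma 6.2.** *Let $\mathcal I$ be a nonempty, downward closed family of subsets of a finite ordered set. For $S\in\mathcal I$, let $\operatorname{Ext}(S)$ consist of those $v\notin S$ for which $\{a\in S:a<v\}\cup\{v\}\notin\mathcal I$. Then*

$$
\prod_vy_v=\sum_{S\in\mathcal I}\ \prod_{v\in S}(y_v-1)\prod_{v\in\operatorname{Ext}(S)}y_v.
$$

*Proof.* Expand $\prod_v(1+(y_v-1))$ as a sum over subsets. From each subset, extract a member of $\mathcal I$ greedily in increasing order. The subsets that yield $S$ are exactly those between $S$ and $S\cup\operatorname{Ext}(S)$. ∎

### 6.2 The Main Estimate

Let $U\le V$ and $T\subseteq V\setminus U$. Write $u_v=u_J(s_v)$ for $v\in T$ and $u_v=u_0(s_v)$ for the other nonzero vectors $v$. Define $\psi_v$ and $r_v$ in the same way, and put

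$$
D_T=\prod_{v\in T}D_J(s_v),\qquad F_T=D_T\prod_{v\in V\setminus U}u_v.
$$

**Proposition 6.3.** *Fix a value of $X|_U$ that is balanced on $U$, and let $\mathbb E_U$ be the corresponding conditional expectation. Let $g\neq0$ be positive definite, let $T$ be $N$-stable at $U$, and put $\mathcal B=Q(g_U)e^{2t^2\Gamma_T(U)}$. Then*

$$
|\mathbb E_U[gD_T]|\le\mathcal B,\qquad|\mathbb E_U[gF_T]-\mathbb E_U[gD_T]|\le e^{-\eta^2t^2/100}\,\mathcal B.
$$

*Proof.* **Step 1: the expansion.** Let $b_v=\mathbb 1[|s_v|\le\epsilon^{1/3}n]$. Multiplying $F_T$ by $\prod_{v\notin U}b_v$ does not change it.

Call $S\subseteq V\setminus U$ *sparse* if $|S\cap W|\le N\dim(W/U)$ for all $W\supseteq U$. Expand $\prod_{v\notin U}u_v$ by Lemma 6.2, using the family of sparse sets.

Each vector of $\operatorname{Ext}(S)$ lies in a subspace $W$ for which the sparsity inequality is an equality. Such subspaces are closed under sums, because

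$$
|S\cap(W+W')|\ge|S\cap W|+|S\cap W'|-|S\cap W\cap W'|.
$$

So $\operatorname{Ext}(S)$ lies in a subspace $U_S\supseteq U$ with $\dim(U_S/U)\le|S|/N$.

Next write $u_v-1=\psi_v+r_v$. This splits $S$ as $E\sqcup P$, with $\psi_v$ chosen on $E$ and $r_v$ chosen on $P$. Put $A=T\cup E$, and let $H$ be a $2N$-closure of $U_S+\operatorname{span}P$ for $A$. By Lemma 5.3,

$$
d:=\dim(H/U)\le2|P|+5|S|/N. \tag{14}
$$

Finally, expand $\prod_{v\notin H}b_v$ by Lemma 6.2, using the sets $B$ that are linearly independent modulo $H$. Let $W$ be a $4N$-closure of $H+\operatorname{span}B$ for $A$. Lemma 5.3 gives $\dim(W/H)\le2|B|$.

We have now written $\mathbb E_U[gF_T]$ as a sum, over triples $(E,P,B)$, of terms $\mathbb E_U[\Phi_1\Phi_2\Phi_3\,g]$, where

$$
\Phi_1=D_{T\cap H}\prod_{H\setminus U}b_v\prod_{E\cap H}\psi_v\prod_Pr_v\prod_{\operatorname{Ext}(S)}u_v,
$$

$$
\Phi_2=\prod_B(b_v-1)\prod_{\operatorname{Ext}(B)}b_v,\qquad\qquad\Phi_3=D_{T\setminus H}\prod_{E\setminus H}\psi_v.
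$$

The factor $\Phi_1$ depends only on $X|_H$, and $\Phi_2$ depends only on $X|_W$. For the empty triple we have $W=H=U$, and the term is $\mathbb E_U[gD_T]$.

**Step 2: averaging outside $W$.** We claim that wherever $\Phi_1\neq0$,

$$
\big|\mathbb E[g\Phi_3\mid X|_W]\big|\le\mathcal B\,M^d\exp\big(n\epsilon^{0.8}|B|-t^2|E\setminus H|\big). \tag{15}
$$

By Lemma 4.1(3), $\Phi_3$ is an integral of products $\prod_{v\in A\setminus H}D_{\mu_v}(s_v)$, in which $\mu_v=J$ for $v\notin E$. Fix one such product, and apply Lemma 6.1 to $A\setminus W$. Then apply (11) to $g_U$.

Since $A$ is $2N$-stable at $H$, at most $4N|B|$ members of $A$ lie in $W\setminus H$. Each contributes a factor $|D_{\mu_v}(s_v)|\le e^{3n\epsilon^{0.9}}$.

For the same reason, at most $4N|B|$ classes $K$ meet more than one coset of $H$, and we use $a_K\le\epsilon$ for these. All other classes have $a_K=\epsilon^{2.1}$, because $\Phi_1\ne0$. These exceptional members and classes, together with the factor $M^{\dim(W/H)}$, contribute at most $e^{n\epsilon^{0.8}|B|}$.

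What remains is at most

$$
Q(g_U)\,M^de^{2t^2\Gamma_{A'}(W)}\prod_{K:\,z_K>z_*}(z_K/z_*)^\kappa e^{2n\epsilon^{2.1}}.
$$

By (8) and the definition of $\Gamma$,

$$
\Gamma_{A'}(W)\le\Gamma_T(U)+3|E\setminus H|-\sum_K(|K|-1).
$$

A class with $\mu\equiv J$ and $|K|\ge2$ contributes $|K|^\kappa e^{2n\epsilon^{2.1}}\le e^{2t^2(|K|-1)}$, which the last sum cancels. There are at most $|E\setminus H|$ other classes in the product. Each contributes $\exp(0.1\kappa\Lambda+O(t^2\ln\Lambda))$.

Including the total variation from Lemma 4.1(3), each member of $E\setminus H$ therefore contributes an exponent of at most

$$
\big(0.05(1-10\eta)-0.05(1-8\eta)\big)\Lambda t^2+O(t^2\ln\Lambda)=-0.1\eta\Lambda t^2+O(t^2\ln\Lambda).
$$

This is at most $-t^2$ when $C_0$ is large, which proves (15). The case of the empty triple gives the first assertion of the proposition.

**Step 3: averaging from $W$ to $H$.** Given $X|_H$, the words $X(v)$ for $v\in B$ are independent and uniform. By Hoeffding's inequality,

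$$
\mathbb E\big[|\Phi_2|\ \big|\ X|_H\big]\le\big(2e^{-\epsilon^{2/3}n/2}\big)^{|B|}. \tag{16}
$$

**Step 4: averaging inside $H$.** We claim that

$$
\mathbb E_U|\Phi_1|\le3\exp\Big(t^2\Big(d-\Lambda^3|P|-\frac{\eta^2}{10}|E\cap H|\Big)\Big). \tag{17}
$$

The product over $\operatorname{Ext}(S)$ is at most $3$, and Lemma 4.1(2) bounds the factors $r_v$.

Let $A_1=A\cap H$. Stability of $T$ and sparsity of $E$ give $|A_1|\le2Nd$. Working in the ambient space $H$, let $H_1$ be a $6N^2$-closure of $U$ for $A_1$. By (8) and (9), $\dim(H_1/U)\le d/N$. Sparsity then gives $|E\cap H_1|\le d$.

Use $|\psi_v|\le2$ on $E\cap H_1$, and use Lemma 4.1(4) on the rest of $E\cap H$. Discard the indicators $b_v$ with $v\notin H_1$. Apply (13) first to $A_1\setminus H_1$ given $X|_{H_1}$, and then to $T\cap H_1$ given $X|_U$. The result is at most

$$
2^d\exp\Big(-\frac{\eta^2t^2}{10}\big(|E\cap H|-d\big)+4Nd\,n\epsilon^{2.1}\Big),
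$$

which proves (17).

**Step 5: summation.** Combine (15), (16) and (17), using $M\le e^{\Lambda t^2/2}$. The term indexed by $(E,P,B)$ has modulus at most

$$
3\mathcal B\exp\Big(t^2\Big(\Lambda d-\Lambda^3|P|-\frac{\eta^2}{10}|E|-|B|\Big)\Big)\le3\mathcal B\exp\Big(-\frac{\eta^2t^2}{20}\big(|S|+|B|\big)\Big).
$$

The last inequality uses (14) and $5\Lambda/N\le\eta^2/20$. There are at most $(3\cdot2^\ell)^k$ triples with $|S|+|B|=k$. By (5), the nonempty triples contribute at most

$$
3\mathcal B\sum_{k\ge1}\big(3\cdot2^\ell e^{-\eta^2t^2/20}\big)^k\le e^{-\eta^2t^2/100}\,\mathcal B.
$$

This proves the second assertion. ∎

## 7 The Lower Bounds

### 7.1 The Full Fourier Hierarchy

**Theorem 7.1.** *Under (5), we have $\mathrm{LP}_\ell\ge M^\ell$.*

*Proof.* Suppose that $g$ is feasible for (3) and $g(0)<M^\ell$. The state $(0,\varnothing)$ has score $1$, and the state $(V,\varnothing)$ has score less than $1$. So a state $(W,T,z_*)$ of maximum score has $W\ne V$.

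Replace $V$ by $V/W$ and $g$ by $g_W$. Now $(0,T,z_*)$ has maximum score. By Proposition 5.4, $T$ is $N$-stable at $0$ and

$$
\mathbb E[gD_T]=Q(g)e^{2t^2\Gamma_T(0)}>0.
$$

Proposition 6.3 with $U=0$ then gives $\mathbb E[gF_T]>0$.

However, $F_T$ is nonnegative and is supported on maps that are balanced on the nonzero space $V$. These correspond to nonzero valid matrices, on which $g\le0$. This is a contradiction. ∎

### 7.2 The Partial Fourier Hierarchy

For $c\in\mathbb F_2^n$ and $y\in\mathbb F_2^m$, put $s=n-2|c|$ and define

$$
\omega(y)=e^{-4t^2-p|y|},\qquad\varphi(c,y)=u_0(s)+\omega(y)D_J(s)u_J(s).
$$

The $m$ auxiliary coordinates serve to reproduce the cost $e^{-2t^2\Gamma}$ from Section 5.3. If $X$ has row space $C$, let

$$
f(X)=\Big(\frac M{2^n}\Big)^{\dim C}\ \mathop{\mathbb E}_\alpha\prod_{c\in C\setminus\{0\}}\varphi(c,\alpha(c)), \tag{18}
$$

where $\alpha:C\to\mathbb F_2^m$ is a uniformly random linear map.

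**Theorem 7.2.** *If $\ell\le t/\Lambda^3$, then $f$ is feasible for the partial Fourier hierarchy and has value at least $M^\ell/2$.*

*Proof.* The function $f$ is nonnegative, $\mathrm{GL}_\ell(\mathbb F_2)$-invariant and supported on valid matrices, and $f(0)=1$. Since $\varphi(0,\cdot)=0$, we can rewrite (18) as

$$
f(X)=\sum_{L\le V}\Big(\frac M{2^n}\Big)^{\dim(V/L)}\mathbb 1[X|_L=0]\mathop{\mathbb E}_{\alpha:V/L\to\mathbb F_2^m}\ \prod_{v\in(V/L)\setminus\{0\}}\varphi(X(v),\alpha(v)). \tag{19}
$$

The term $L=0$ gives $\sum_Xf(X)\ge M^\ell\,\mathbb E\prod_{v\ne0}u_0(s_v)$. This is at least $M^\ell/2$, by Proposition 6.3 with $g=1$, $U=0$ and $T=\varnothing$. It remains to check the partial Fourier constraints.

**Step 1: reduction.** Write $V=V'\oplus U$ and fix $X|_U=X_0$. Let $g(X)=\chi_Y(X|_{V'})$ be a character. We must show that $\mathbb E[fg\mid X|_U=X_0]\ge0$.

Since $f$ depends only on the row space, we may quotient by $\ker X_0$ and assume that $X_0$ is injective. We may also assume that $X_0$ is balanced on $U$, as otherwise $f$ vanishes.

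Adding a word of $X_0(U)$ to a row of $X|_{V'}$ preserves $f$. So the coefficient is zero unless every row of $Y$ is orthogonal to $X_0(U)$, and we assume this from now on. These row operations then preserve $g$ as well.

Only subspaces $L$ with $L\cap U=0$ contribute to (19). Each is carried to its projection in $V'$ by the row operations just described. A given $L\le V'$ arises in this way $|U|^{\dim L}$ times.

Condition also on $\alpha|_U=\alpha_0$. The factors indexed by $U\setminus\{0\}$ are now nonnegative constants, common to all $L$. Expand the other factors according to the two terms of $\varphi$. It suffices to prove

$$
\sum_{L\le V'}|U|^{\dim L}\sum_{T\subseteq(V/L)\setminus U}M^{-\dim L}\,c_L(T)\,\mathbb E_U[g_LF_T]\ \ge\ 0, \tag{20}
$$

where $c_L(T)=\mathbb E\big[\prod_{v\in T}\omega(\alpha(v))\ \big|\ \alpha|_U=\alpha_0\big]$. In the summand for $L$, everything is computed in $V/L$.

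The function $\omega$ is positive definite, so $c_L(T)$ is largest when $\alpha_0=0$. Since $pm=2t^2$, this gives

$$
0\le c_L(T)\le\exp\big(-2t^2(\Gamma_T(U)+|T|-|T/U|)\big). \tag{21}
$$

Put $Q=Q(g_U)$. Call $T$ *regular* if it is simple modulo $U$ and $N$-stable at $U$.

**Step 2: error terms.** If $T$ is regular, then $|T|\le N\ell$. By Proposition 6.3, (10) and (21), replacing $F_T$ by $D_T$ changes the inner summand of (20) by at most $e^{-\eta^2t^2/100}Q$.

Suppose that $T$ is not regular. Let $U'$ be an $N$-closure of $U$ for $T$, and put $d=\dim(U'/U)$ and $\Delta=\Gamma_T(U)-\Gamma_T(U')$. Then

$$
\Delta\ge Nd,\qquad\Delta\ge|T\cap U'|\ge|T|-N\ell.
$$

The product of the factors of $F_T$ indexed by $U'\setminus U$ vanishes unless $X$ is balanced on $U'$. It is always at most $3e^{t^2|T\cap U'|/\Lambda}$.

Condition on $X|_{U'}$, and apply Proposition 6.3 to $U'$ and $T\setminus U'$. By (10) and (21), the inner summand has modulus at most

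$$
6Q\exp\Big(t^2\Big(\frac{\Lambda d}2+\frac{|T\cap U'|}\Lambda-2\Delta-2\big(|T|-|T/U|\big)\Big)\Big)\le6Q\,e^{-t^2\max(1,\,|T|-N\ell)}.
$$

Here we used that irregularity forces $d\ge1$ or $|T|>|T/U|$.

There are at most $2^{\ell k}$ sets $T$ of size $k$, and $\sum_L|U|^{\dim L}\le2^{\ell^2}$. So we may discard all irregular $T$, and replace $F_T$ by $D_T$ for the others, with a total error of at most

$$
Q\exp\big(O(N\ell^2)-\eta^2t^2/100\big). \tag{22}
$$

**Step 3: the main terms are nonnegative.** Fix $L$. The regular sets are exactly the sets $T=\{v+h_v:v\in\overline T\}$, where $\overline T\subseteq(V'/L)\setminus\{0\}$ is $N$-stable at $0$ and the vectors $h_v\in U$ are arbitrary.

Let $\Omega(c,y)=D_J(n-2|c|)\,\omega(y)$. Its Fourier coefficients on $\mathbb F_2^{n+m}$ are

$$
\widehat\Omega(\xi',\xi'')=z_*^{|\xi'|}\,\widehat\omega(\xi'')\ge0.
$$

Let $\mathcal N\le\mathbb F_2^{n+m}$ be the annihilator of $\{(X_0(h),\alpha_0(h)):h\in U\}$. Summing over $h_v$ restricts the Fourier expansion of the corresponding factor $\Omega$ to $\mathcal N$. Therefore

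$$
\sum_{(h_v)}c_L(T)\,\mathbb E_U[g_LD_T]=|U|^{|\overline T|}\sum_{(\xi_v)}\ \prod_{v\in\overline T}\widehat\Omega(\xi_v)\ \ge\ 0. \tag{23}
$$

The sum on the right runs over families $\xi_v\in\mathcal N$ satisfying

$$
\sum_{v\in\overline T}v\otimes\xi_v=\overline Y\qquad\text{in }(V'/L)\otimes\mathbb F_2^{n+m}, \tag{24}
$$

where $\overline Y$ is $Y$ reduced modulo $L$ and padded with $m$ zero columns.

**Step 4: one main term is large.** Let $(L,\overline T,z_*)$ be a state of maximum score for $g_U$. By Proposition 5.4, this pair $(L,\overline T)$ occurs in Step 3, and $|\overline T|\le\Lambda\ell$. If we drop the condition $\xi_v\in\mathcal N$, the sum of $\prod_v\widehat\Omega(\xi_v)$ over all solutions of (24) is

$$
Z_{g_U}(L,\overline T,z_*)\,e^{-2t^2\Gamma_{\overline T}(L)}=Q\,M^{\dim L}.
$$

Since $X_0$ is injective, there is a set $I\subseteq[n]$ of $\dim U$ coordinates on which it is invertible. So there is a linear projection $\Pi:\mathbb F_2^{n+m}\to\mathcal N$ that changes only coordinates in $I$.

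The rows of $\overline Y$ lie in $\mathcal N$, so applying $\Pi$ to every $\xi_v$ preserves (24). This map on families is at most $|U|^{|\overline T|}$-to-one. It multiplies the weight of each family by at least $z_*^{|I||\overline T|}$.

Hence (23), multiplied by $M^{-\dim L}$, is at least

$$
Q\,z_*^{\Lambda\ell^2}\ge Q\,e^{-2\Lambda^2\ell^2}.
$$

For $\ell\le t/\Lambda^3$ we have $N\ell^2=O(t^2/\Lambda^2)$, while $\eta\ge C_0\ln\Lambda/\Lambda$. So this term exceeds the total error (22), and (20) follows. ∎

*Proof of Theorem 1.1.* Take $\eta=C_0\ln\Lambda/\Lambda$. Both ranges of $\ell$ satisfy (5), and

$$
\frac{\ln M}n=\frac{\epsilon^2\Lambda}2-5C_0\epsilon^2\ln\Lambda.
$$

Theorems 7.1 and 7.2 give the lower bounds, and (1) and (4) give the upper bounds. ∎

## 8 Conclusion

At low rate, both higher-order hierarchies have the same leading term as Delsarte's LP, over a range of levels that grows with the blocklength. Improving that term for linear codes requires either higher levels or constraints that these programs do not contain. Three questions remain.

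- Does the partial Fourier bound extend to level $\Omega_\epsilon(n)$? The restriction to $\sqrt n$ enters only through the factors $\exp(O_\epsilon(\ell^2))$ in Section 7.2.
- Can the error in Theorem 1.1 be reduced enough to determine the term of order $\epsilon^2$?
- Can the Sum-of-Squares hierarchy improve the constant $1/2$? Our proof does not establish the semidefinite constraints for (18).

## References

- **[AG26]** O. Alrabiah and V. Guruswami. Binary code rate bounds via classical–quantum channels. arXiv:2608.09347.
- **[CJJ22]** L. N. Coregliano, F. G. Jeronimo and C. Jones. A complete linear programming hierarchy for linear codes. arXiv:2112.09221.
- **[CJJ23]** L. N. Coregliano, F. G. Jeronimo and C. Jones. Exact completeness of LP hierarchies for linear codes. arXiv:2211.01248.
- **[CJJLL25]** L. N. Coregliano, F. G. Jeronimo, C. Jones, N. Linial and E. Loyfer. Higher-order Delsarte dual LPs: lifting, constructions and completeness. arXiv:2501.04854.
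- **[Del73]** P. Delsarte. An algebraic approach to the association schemes of coding theory. *Philips Res. Rep. Suppl.* 10, 1973.
- **[FK72]** C. M. Fortuin and P. W. Kasteleyn. On the random-cluster model I. *Physica* 57, 1972.
- **[GJL26]** W. Gay, F. G. Jeronimo and L. Liu. The honeycomb framework for code bounds. arXiv:2608.20287.
- **[GR21]** V. Guruswami and A. Riazanov. Linear programming bounds for almost-balanced binary codes. arXiv:2107.07672.
- **[Kir35]** J. G. Kirkwood. Statistical mechanics of fluid mixtures. *J. Chem. Phys.* 3, 1935.
- **[KS68]** D. G. Kelly and S. Sherman. General Griffiths' inequalities on correlations in Ising ferromagnets. *J. Math. Phys.* 9, 1968.
- **[LL23]** E. Loyfer and N. Linial. New LP-based upper bounds in the rate-vs.-distance problem for binary linear codes. arXiv:2206.09211.
- **[MRRW77]** R. McEliece, E. Rodemich, H. Rumsey and L. Welch. New upper bounds on the rate of a code via the Delsarte–MacWilliams inequalities. *IEEE Trans. Inform. Theory* 23, 1977.
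- **[MS84]** H. N. Mhaskar and E. B. Saff. Extremal problems for polynomials with exponential weights. *Trans. Amer. Math. Soc.* 285, 1984.
- **[NS05]** M. Navon and A. Samorodnitsky. On Delsarte's linear programming bounds for binary codes. *FOCS*, 2005.
- **[OAI26]** OpenAI. *Ten Advances in Mathematics and Theoretical Computer Science*, Chapter 2, 2026.
- **[O'D14]** R. O'Donnell. *Analysis of Boolean Functions*. Cambridge University Press, 2014.
- **[PZ06]** G. Parisi and F. Zamponi. On the high density behavior of Hamming codes with fixed minimum distance. arXiv:cond-mat/0602661.
- **[Roe26]** M. P. Roeling. NeuralCert: certified computational discovery of extremal mathematical constructions. arXiv:2609.30296.
- **[Sal26]** A. Salmon. The rate of the Delsarte bound for binary codes and spheres. arXiv:2610.21263.
- **[Sam01]** A. Samorodnitsky. On the optimum of Delsarte's linear program. *J. Combin. Theory Ser. A* 96, 2001.

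## A Notation

We write $\lg$ for the binary logarithm, $H_2$ for binary entropy, $|c|$ for Hamming weight, and $\mathrm{He}_d$ for the monic Hermite polynomials. For a subspace $W\le V$, its annihilator in $V^*$ is $W^\perp$.

Unmarked expectations are over uniformly random linear maps $X:V\to\mathbb F_2^n$. The characters are $\chi_Y(X)=\prod_i\chi_{Y^i}(X^i)$ for $Y=(Y^1,\dots,Y^n)\in V^n$, and $\widehat g(Y)=\mathbb E[g\chi_Y]$.

Families of vectors keep their multiplicities when mapped to a quotient. A number written in place of the vector $z$ denotes the constant vector.
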